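\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,tikz}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\aff}{\operatorname{aff}}
\newcommand{\intr}{\operatorname{int}}
\newcommand{\lw}{\operatorname{lw}}
\newcommand{\ld}{\operatorname{ld}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{\textsc{Maximal integral lattice-free polyhedra in dimension three: a proof without computer search}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A full-dimensional convex set in $\R^d$ is lattice-free if it has no integral point in its interior. It is $\Z^d$-maximal if no integral point can be added to it without losing this property, and $\R^d$-maximal if no point at all can be added. Averkov, Kr\"umpelmann and Weltge proved that the two notions agree for integral polyhedra in dimension three. For lattice width at least three, their proof rests on volume bounds from the geometry of numbers and on a computer search.

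We give an elementary proof that can be checked by hand. A single statement about half-integral polygons is used twice: for the middle section of a polytope of lattice width two, and for the projection of a wider polytope along a longest lattice segment.
\end{abstract}

\noindent\emph{2020 Mathematics Subject Classification:} 52B10, 52B20, 52C07, 90C11

\smallskip
\noindent\emph{Keywords:} hollow polytopes; integral polyhedra; lattice diameter; lattice-free sets; lattice width

\section{Introduction}

A $d$-dimensional convex set $C\subseteq\R^d$ is \emph{lattice-free} if $\intr(C)\cap\Z^d=\emptyset$. Given $X\subseteq\R^d$, such a set is \emph{$X$-maximal} if there is no $x\in X\setminus C$ for which $\conv(C\cup\{x\})$ is still lattice-free. A polyhedron $P$ is \emph{integral} if $P=\conv(P\cap\Z^d)$.

Clearly $\R^d$-maximality implies $\Z^d$-maximality. For integral polyhedra the converse is easy when $d\le2$, and Nill and Ziegler \cite{NZ} showed that it fails when $d\ge4$. The remaining dimension was settled by Averkov, Kr\"umpelmann and Weltge.

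\begin{theorem}[\cite{AKW}]\label{thm:main}
If an integral lattice-free polyhedron in $\R^3$ is $\Z^3$-maximal, then it is $\R^3$-maximal.
\end{theorem}

It follows that the twelve $\R^3$-maximal integral polytopes found by Averkov, Wagner and Weismantel \cite{AWW} are also the only $\Z^3$-maximal ones. The question came from cutting-plane theory, and the answer has since been used in the study of four-dimensional lattice polytopes \cite{BHHS,IS}.

The proof in \cite{AKW}, which is the only one we know of, treats lattice width two by hand. For larger width it derives size bounds from theorems of Minkowski, Kannan--Lov\'asz, Hurkens and Rogers--Shephard. It then uses these bounds and Howe's theorem to set up an exhaustive computer search. The proof below needs neither these theorems nor a computer, and it does not use the classification in \cite{AWW}. Besides basic convexity, it relies on two classical facts in the plane, both valid up to unimodular transformations.
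\begin{itemize}
\item[(F1)] An unbounded lattice-free set in $\R^2$ lies in $[0,1]\times\R$; see \cite{Lov,Ave}.
\item[(F2)] An integral lattice-free polygon lies in $[0,1]\times\R$ or equals $\conv(o,2e_1,2e_2)$; see \cite{Rab}.
\end{itemize}

\subsection*{Proof strategy}

Section~\ref{sec:plane} describes the lattice-free polygons with vertices in $\frac12\Z^2$. Section~\ref{sec:two} applies this description to the middle section of a polytope of lattice width two. The list of polygons and the idea of using the middle section are due to \cite{AKW}. We give shorter proofs of both steps.

The new part is Section~\ref{sec:three}, on lattice width at least three. We show that a counterexample contains three collinear integral points, and we project it along a suitable longest lattice segment. The image, shrunk by the factor $\frac12$, is again a lattice-free half-integral polygon, so Section~\ref{sec:plane} applies a second time. Very few images are possible, and the heights above them are determined by a handful of affine relations.

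The principle that a long chord makes a shrunken projection lattice-free is known. It underlies the inequalities of Kannan and Lov\'asz \cite{KL} used in \cite{AKW}, and it is spelled out in \cite[Lemma~3.1]{Liu}. There it yields numerical bounds, whereas we use the half-integrality of the image to identify it. Lattice distances from a copy of $\conv(o,2e_1,2e_2)$, which enter Lemma~\ref{lem:pair}, were considered earlier by Treutlein \cite{Tre}.

\subsection*{Basic notation and terminology}

We write $o$ for the origin and $e_i$ for the unit vectors. An affine map is \emph{unimodular} if it maps $\Z^d$ onto itself, and $A\simeq B$ means that such a map takes $A$ to $B$. The \emph{lattice width} $\lw(P)$ of a polytope $P$ is the least length of its image under a nonzero integral linear function. The \emph{lattice diameter} $\ld(P)$ is the largest number of collinear integral points in $P$, minus one. Congruences between integral points are meant componentwise. If two distinct integral points of $P$ are congruent modulo $k$, then $\ld(P)\ge k$.

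As in \cite{AKW}, a facet is \emph{blocked} if its relative interior contains an integral point. Note that if a polygon contained in a lattice-free polytope $P\subseteq\R^3$ has an integral point in its relative interior, then it lies in a blocked facet of $P$.

We use one test for each notion of maximality. The first is the easy half of a theorem of Lov\'asz \cite{Lov}.

\begin{lemma}\label{lem:blocked}
If a lattice-free set $P\subseteq\R^d$ contains a $d$-dimensional polyhedron $M$ whose facets are all blocked, then $P=M$ and $P$ is $\R^d$-maximal.
\end{lemma}

\begin{proof}
A point $x\notin M$ violates the inequality of some facet of $M$. The integral point blocking this facet is interior to $\conv(M\cup\{x\})$.
\end{proof}

\begin{lemma}\label{lem:cover}
Let $P\subseteq\R^d$ be a $\Z^d$-maximal lattice-free polytope with rational vertices.
\begin{itemize}
\item[(a)] If $C\supseteq P$ is convex and no integral point of $P$ lies in $\intr(C)$, then $C\cap\Z^d=P\cap\Z^d$.
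\item[(b)] The set $P\cap\Z^d$ cannot be covered by $d$ or fewer facets of $P$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Otherwise choose an integral point $p\in C\setminus P$ for which $P'=\conv(P\cup\{p\})$ has the fewest integral points. Then $p$ is the only integral point of $P'\setminus P$, and it is a vertex of $P'$. So $P'$ is lattice-free, a contradiction.

(b) By (a) with $C=\R^d$, the polytope $P$ contains an integral point. The intersection $C$ of at most $d$ facet-defining halfspaces has a nonzero integral recession direction, so it contains infinitely many integral points. By (a), these facets do not cover $P\cap\Z^d$.
\end{proof}

\section{Half-integral lattice-free polygons}\label{sec:plane}

Consider the sets
\begin{align*}
D_\kappa&=\{(x,y): x\ge0,\ y\ge0,\ x+\kappa y\le1+\kappa\}\qquad(\kappa=0,1,2),\\
D_3&=\conv\big((-\tfrac12,0),(\tfrac32,0),(\tfrac12,2)\big),\\
D_4&=\{(x,y):|x-\tfrac12|+|y-\tfrac12|\le1\}.
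\end{align*}
We also use the triangle $D_2'=\conv\big((-1,0),(2,0),(\frac12,\frac32)\big)\simeq D_2$. The next statement is a variant of the classification in \cite[Section~2]{AKW}.

\begin{proposition}\label{prop:plane}
Let $Q$ be a lattice-free polygon with vertices in $\frac12\Z^2$. After a unimodular transformation, $Q$ is contained in $D_0$, $D_1$ or $D_2$, or it is equal to $D_3$ or $D_4$.
\end{proposition}

\begin{proof}
It is enough to show that $Q$ is contained in one of the five sets. Indeed, if $Q\subseteq D_4$ misses $(\frac12,-\frac12)$, or if $Q\subseteq D_3$ misses $(\frac12,2)$, then $Q\subseteq D_2'$. If $Q\subseteq D_3$ misses $(-\frac12,0)$, then $Q\subseteq\{x,y\ge0,\ 2x+y\le3\}\simeq D_2$. The other vertices are symmetric to these.

We may therefore add integral points to $Q$ as long as it stays lattice-free. If this never ends, we are done by (F1). So assume that $Q$ is $\Z^2$-maximal.

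\medskip
\emph{Case 1: $Q$ contains no unimodular copy of $[0,1]^2$.}
We show that this is impossible. By (F2), the integral points of $Q$ lie on two adjacent lattice lines, one of which carries at most one of them. Three collinear integral points would lie on a common edge. Hence, by Lemma~\ref{lem:cover}(b), $Q$ has exactly three integral points $w_1,w_2,w_3$, they form an affine basis of $\Z^2$, and no two of them lie on a common edge.

Let $y_1,y_2,y_3$ be the barycentric coordinates with respect to these points, and let $\{i,j,k\}=\{1,2,3\}$. A supporting line at $w_i$ gives an inequality
\[
(H_i)\qquad c_{ij}y_j+c_{ik}y_k\ge0,\qquad c_{ij},c_{ik}>0,
\]
valid on $Q$. We take $c_{ij}=c_{ik}$ whenever $y_i\le1$ on $Q$.

Suppose that $c_{ij}<c_{ik}$. Then some vertex of $Q$ has $y_i\ge\frac32$, and by $(H_i)$ it has $y_k>0$. If it had $y_k\ge1$, the triangle it spans with $w_i$ and $w_k$ would contain the integral point $w_i-w_j+w_k$. So this vertex has the form
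\begin{equation}\label{eq:spike}
(y_i,y_j,y_k)=(r+\tfrac12,\,-r,\,\tfrac12),\qquad r\ge1.
\end{equation}

By Lemma~\ref{lem:cover}(a), each of the three points $p_k=w_i+w_j-w_k$ violates one of our inequalities. The point $p_k$ satisfies $(H_k)$, and it violates $(H_i)$ exactly when $c_{ij}<c_{ik}$. Thus no inequality is violated by two of the points, and after renumbering $c_{12}<c_{13}$ and $c_{23}<c_{21}$. By \eqref{eq:spike}, $Q$ contains points $(r+\frac12,-r,\frac12)$ and $(\frac12,r'+\frac12,-r')$ with $r,r'\ge1$. Inserting them in $(H_1)$ gives $2c_{12}\le c_{13}\le\frac32c_{12}$, a contradiction.

\medskip
\emph{Case 2: $[0,1]^2\subseteq Q$.}
No corner of the square is interior to $Q$, so $Q$ lies in the union of the strips $[0,1]\times\R$ and $\R\times[0,1]$. Being bounded and $\Z^2$-maximal, it lies in neither strip.

Suppose first that every vertex outside the square lies on the line $x=\frac12$ or the line $y=\frac12$. Take such a vertex on each line, at distances $\alpha,\beta\ge1$ from $(\frac12,\frac12)$. The corner between them is interior to $Q$ unless $\alpha=\beta=1$. Hence $Q\subseteq D_4$.

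Otherwise some vertex lies on the extension of a side of the square, and by symmetry $(\frac32,0)\in Q$. Then $y\ge0$ on $Q$, so some vertices have $y\ge\frac32$; call them \emph{high}. A supporting line at $(1,1)$ gives a valid inequality $x-1\le\lambda(1-y)$ with $\lambda\ge\frac12$. Thus each high vertex has $x\in\{0,\frac12\}$.

If all high vertices have $x=\frac12$, the highest is $(\frac12,\frac32)$ or $(\frac12,2)$. The lines joining it to $(0,1)$ and $(1,1)$ then support $Q$, so $Q\subseteq D_2'$ or $Q\subseteq D_3$.

If a high vertex has $x=0$, then $(0,\frac32)\in Q$ and $x\ge0$ on $Q$. Exchanging $x$ and $y$ if necessary, we may assume $\lambda\ge1$. For $\lambda=1$ we get $Q\subseteq D_1$. For $\lambda>1$, the only high vertex is $(0,\frac32)$. This forces $\lambda\le2$, and so $Q\subseteq D_2$.
\end{proof}

\section{The case of lattice width two}\label{sec:two}

A $\Z^d$-maximal set contains all integral points of each of its lattice-free supersets. In particular, a $\Z^3$-maximal polytope does not lie in a lattice-free set with infinitely many integral points. This rules out integral polytopes of lattice width one.

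\begin{proposition}\label{prop:two}
Every $\Z^3$-maximal integral lattice-free polytope $P$ with $\lw(P)=2$ is $\R^3$-maximal.
\end{proposition}

\begin{proof}
Choose coordinates $(x,y,z)$ in which $z$ ranges over $[0,2]$ on $P$, and let $P_i\subseteq\R^2$ be the section at $z=i$. Then $P_0$ and $P_2$ are integral, $P_1$ is lattice-free, and
\begin{equation}\label{eq:sum}
P_0+P_2\subseteq2P_1.
\end{equation}
Each vertex of $P_1$ is integral or is the midpoint of a vertex of $P_0$ and a vertex of $P_2$. So Proposition~\ref{prop:plane} applies to $P_1$.

\medskip
\emph{Case 1: $P_1\subseteq D_\kappa$ with $\kappa\in\{0,1,2\}$.}
After a unimodular shear fixing the plane $z=1$, both $x$ and $y$ have minimum $0$ on $P_0$. Let $1+\kappa+\sigma$ be the maximum of $x+\kappa y$ on $P_0$. By \eqref{eq:sum}, we have $x,y\ge0$ and $x+\kappa y\le1+\kappa-\sigma$ on $P_2$. Therefore
\[
P\subseteq M:=\{(x,y,z):x,y,z\ge0,\ x+\kappa y+\sigma z\le1+\kappa+\sigma\}.
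\]
Replacing $z$ by $2-z$ and $\sigma$ by $-\sigma$ if necessary, we may assume $\sigma\ge0$. Then $M$ is lattice-free, and $\sigma\le1+\kappa$ because $P_2\ne\emptyset$.

If $\kappa\sigma=0$, then $M$ has infinitely many integral points. If $\kappa=\sigma=2$, the vertices of $P$ satisfy $y+z\le2$, so $P\subseteq\R\times D_1$. Both are impossible. For the remaining pairs $(\kappa,\sigma)=(1,1),(1,2),(2,1),(2,3)$ the simplex $M$ is integral, so $P=M$. Its facets are blocked by $(1,1,1)$, $(0,1,1)$, $(1,0,1)$ and $(1,1,0)$.

\medskip
\emph{Case 2: $P_1=D_3$ or $P_1=D_4$.}
No vertex of $P_1$ is integral. So equality holds in \eqref{eq:sum}, and $P$ has no vertex with $z=1$. Each non-horizontal facet of $P$ therefore crosses the plane $z=1$ in an edge of $P_1$, and it is blocked because that edge is.

If $P_0$ or $P_2$ is two-dimensional, then as a Minkowski summand of $2P_1$ it has the same edge normals as $P_1$. It is thus an integral triangle whose edges leave its top vertex $p$ in the directions $(\pm1,-2)$, or an integral parallelogram whose edges leave its top vertex $p$ in the directions $(\pm1,-1)$. In both cases $p-e_2$ is an interior point of it. So all facets of $P$ are blocked.
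\end{proof}

\section{The case of lattice width at least three}\label{sec:three}

\begin{proposition}\label{prop:three}
Every $\Z^3$-maximal integral lattice-free polytope $P$ with $\lw(P)\ge3$ is $\R^3$-maximal.
\end{proposition}

Throughout this section, $P$ is a supposed counterexample and $\ell=\ld(P)$. By Lemma~\ref{lem:blocked}, we reach a contradiction whenever we find in $P$ a three-dimensional polytope with all facets blocked.

\subsection*{Choosing a lattice segment}

\begin{lemma}\label{lem:segment}
One has $\ell\ge2$.
\end{lemma}

\begin{proof}
Suppose $\ell=1$. Then the integral points of $P$ are distinct modulo $2$, so there are at most eight of them, and at most four in any plane. Triangulate the boundary of $P$ with vertex set $P\cap\Z^3$. As long as there are fewer than eight vertices, subdivide an edge and its two triangles by a new vertex. By Lemma~\ref{lem:cover}(b), no three triangles cover all eight vertices.

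\medskip
\emph{Step 1: The triangulation.}
There are $18$ edges, so a vertex $q$ of largest degree $k$ has $5\le k\le7$. The triangles not containing $q$ form a disc, bounded by the cycle $C$ of neighbours of $q$ and having $7-k$ inner vertices. Two triangles cover $q$ together with any four consecutive vertices of $C$. Hence the three vertices left over never form a triangle.

This excludes $k=7$, since every triangulated polygon has a triangle formed by three consecutive vertices. If $k=5$, it shows that the two inner vertices are not adjacent. Each of them then has at least three neighbours on $C$, so they share one. That vertex is also adjacent to $q$, to two vertices of $C$, and to a further vertex separating the two inner ones. Its degree is at least six, a contradiction.

So $k=6$. The inner vertex forms no triangle with an edge of $C$, so its neighbours are three alternate vertices of $C$. The triangulation thus has four vertices $a_1,\dots,a_4$ of degree six and four vertices $z_1,\dots,z_4$ of degree three, the neighbours of $z_i$ being the $a_j$ with $j\ne i$. No vertex has degree four, so no subdivision took place, and all eight vertices are integral.

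\medskip
\emph{Step 2: Its position in space.}
Let $T_i=\conv(a_j:j\ne i)$. If $z_i\in\aff(T_i)$, then $z_i$ lies in the relative interior of $T_i$. If this held for all $i$, all facets of $P$ would be blocked. So assume $z_1\notin\aff(T_1)$.

The segment from $z_i$ to any other integral point of $P$ meets $T_i$. This is clear if $z_i\in T_i$. Otherwise $P$ lies in the cone over $T_i$ with apex $z_i$, and $z_i$ is the only integral point of $\conv(T_i\cup\{z_i\})\setminus T_i$.

If $a_1$ belonged to $T_1$, it would lie in its relative interior. Then $\aff(T_1)$ would support $P$ and contain seven integral points, which is too many. So $[z_1,a_1]$ crosses $T_1$, and $a_1,\dots,a_4$ are affinely independent. Since each $[z_i,a_i]$ meets $T_i$, the barycentric coordinates $y_1,\dots,y_4$ with respect to these points satisfy
\[
y_1(z_1)<0\qquad\text{and}\qquad y_i(z_i)\le0\le y_j(z_i)\quad(j\ne i).
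\]
In particular, $z_i$ minimizes $y_i$ on $P$.

The integral point $a_2+a_3+a_4-2z_1$ is not interior to $P$, so one of its coordinates is not positive. We may thus assume $y_2(z_1)\ge\frac12$. The integral point $p=2z_1-a_2$ then lies outside $P$ and has $y_2,y_3,y_4\ge0$. All eight integral points of $P$ stay on the boundary of $\conv(P\cup\{p\})$:
\begin{itemize}
\item $z_2,z_3,z_4$ still minimize $y_2,y_3,y_4$;
\item $z_1,a_2,a_3,a_4$ lie in the two triangles on the edge $[z_1,a_2]$, whose planes contain $p$;
\item $p$ lies in the cone over $T_1$ with apex $a_1$, so supporting planes at $a_1$ remain supporting.
\end{itemize}
This contradicts Lemma~\ref{lem:cover}(a).
\end{proof}

\begin{lemma}\label{lem:pair}
If $\ell=2$, then some residue class modulo $2$ contains exactly two integral points of $P$.
\end{lemma}

\begin{proof}
Suppose not. By a \emph{double triangle} we mean a unimodular copy of $\conv(o,2e_1,2e_2)$ in $P$. Since $\ell=2$, there are distinct integral points $a\equiv b\pmod2$ in $P$. For any such pair, $P$ has a third point $c$ in the same class, and $a,b,c$ are not collinear. Triangulating $\conv(a,b,c)$ with all its points from this class shows that $[a,b]$ is an edge of a double triangle.

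Let $T$ be any double triangle, and choose coordinates $(x,y,z)$ with $T=\conv(o,2e_1,2e_2)$. We claim that every integral point $u\in P$ with $|z(u)|=k\ge2$ is congruent modulo $k$ to an integral point of $T$. After a reflection and a shear, $u=(u_1,u_2,k)$ with $0\le u_1,u_2<k$. Then $u_1+u_2\le2$, since otherwise $(1,1,1)$ is interior to $\conv(T\cup\{u\})$. This proves the claim.

As $\ell=2$, it follows that $|z|\le2$ on $P$. As $\lw(P)\ge3$, it also follows that $P$ has integral points with $z=1$ and with $z=-1$, and an integral point $u$ with, say, $z=2$. So $\aff(T)$ meets $\intr(P)$, and Lemma~\ref{lem:blocked}, applied in this plane, gives
\begin{equation}\label{eq:section}
P\cap\aff(T)=T.
\end{equation}

Suppose that $u$ is congruent modulo $2$ to the vertices of $T$. In suitable integral coordinates $y_1,\dots,y_4$ with sum $2$, the simplex $\conv(T\cup\{u\})$ is given by $y_1,\dots,y_4\ge0$, and its four facets are double triangles. Take an integral point $q\in P$ with $y_1=-1$. By \eqref{eq:section}, the segment from $q$ to $(2,0,0,0)$ passes through the facet $y_1=0$, so the other coordinates of $q$ are nonnegative. By \eqref{eq:section} for the other facets, they are nonzero. Hence $q=(-1,1,1,1)$, and likewise all its permutations lie in $P$. So $P$ contains the parallelepiped $\{y_i+y_j\ge0\text{ for all }i\ne j\}$, whose facets are blocked by the permutations of $(1,1,0,0)$. This is a contradiction.

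Thus $u$ is congruent to the midpoint $m$ of an edge of $T$, and we may assume $m=e_1$ and $u=(1,0,2)$. Let $T'=\conv(m,u,p)$ be a double triangle. The triangles $\conv(o,2e_1,u)$ and $\conv(o,2e_1,p)$ have the integral points $\frac12(m+u)$ and $\frac12(m+p)$ in their relative interiors, so their planes support $P$. The first gives $y\ge0$ on $P$, and then $y(p)>0$ because $\aff(T')$ meets $\intr(P)$. By \eqref{eq:section}, $z(p)=\pm2$. The second plane does not separate $u$ from $2e_2$, so $z(p)=-2$. Since $T$ was arbitrary, we have shown:
\begin{equation}\label{eq:both}
\text{$P$ reaches lattice distance two on both sides of every double triangle.}
\end{equation}

Now $\frac12(u+p)$ is an integral point of $T$ with $y>0$. If it is $2e_2$, the remaining two facets of $\conv(o,2e_1,u,p)$ are blocked as well, by $(0,1,0)$ and $(1,1,0)$. So it is $(0,1,0)$ or $(1,1,0)$, and by the symmetry $x\mapsto2-x-y$ we may assume the latter. Then $p=(1,2,-2)$, and $(1,1,0)$ is the centre of the parallelogram $\conv(2e_1,u,2e_2,p)$, whose plane therefore supports $P$. Our three supporting planes give
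\[
y\ge0,\qquad y+z\ge0,\qquad 2x+2y+z\le4.
\]
Hence $x\le2$ on $P$. But $T'$ lies in the plane $x=1$, contradicting \eqref{eq:both}.
\end{proof}

\subsection*{Projecting along the segment}

Fix a segment $S\subseteq P$ with integral endpoints that contains $\ell+1$ integral points. If $\ell=2$, let its endpoints be the pair given by Lemma~\ref{lem:pair}. Write points as $(x,t)\in\R^2\times\R$, call $t$ the \emph{height}, and choose coordinates with
\[
S=\{v\}\times[s,s+\ell].
\]
Let $R$ be the projection of $P$ to $\R^2$. It is an integral polygon with $\lw(R)\ge3$. For $x\in R$ let $I(x)=\{t:(x,t)\in P\}$. If $w\in\intr(R)$ is integral, then $I(w)$ has positive length and lies between two consecutive integers. We write $t_x$ for an arbitrary integer in $I(x)$; there is one whenever $x$ is a vertex of $R$.

\begin{lemma}\label{lem:rules}
The following statements hold.
\begin{itemize}
\item[(a)] If $x\in R$ and $x\equiv v\pmod2$, then $\frac12(v+x)\notin\intr(R)$.
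\item[(b)] If $R$ has a vertex $x\ne v$ with $x\equiv v\pmod3$, then $\ell\ge3$, and $\frac13(v+w+w')$ is not integral for any $w,w'\in\intr(R)$.
\item[(c)] If $w,w'\in\intr(R)$ and $I(w),I(w')\subseteq[0,1]$, then every integer in $I(2w-w')$ is $0$ or $1$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Suppose that the integral point $w=\frac12(v+x)$ is interior. For each $t\in I(x)$, the interval $I(w)$ contains $\frac12(t+[s,s+\ell])$. So $\ell=2$, and $I(x)$ consists of a single integer $t\equiv s\pmod2$. Then $x\ne v$, and $(x,t)$ is a third point in the class of the endpoints of $S$, contrary to the choice of $S$.

(b) The point $(x,t_x)$ is congruent modulo $3$ to an integral point of $S$, so $\ell\ge3$. The interval above the interior point $\frac13(v+w+w')$ is then longer than $\ell/3\ge1$.

(c) For $t\in I(2w-w')$ and $\tau\in I(w')\cap(0,1)$ we have $0\le\frac12(t+\tau)\le1$. So $-1<t<2$.
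\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\fill[lightgray] (1,3)--(0,1)--(1,0)--(3,1)--cycle;
\draw[dotted] (0,0)--(4,0)--(0,4)--cycle;
\draw[thick] (1,3)--(0,1)--(4,0)--cycle;
\foreach \x/\y in {0/0,1/0,2/0,3/0,4/0,0/1,1/1,2/1,3/1,0/2,1/2,2/2,0/3,1/3,0/4}
  \fill (\x,\y) circle (1.5pt);
\node[above right] at (1,3) {$a$};
\node[left] at (0,1) {$b$};
\node[below] at (1,0) {$c$};
\node[above right] at (3,1) {$d$};
\node[below] at (3,0) {$e$};
\node[below] at (4,0) {$g$};
\node[above right] at (2,2) {$v$};
\node[above] at (1,1) {\scriptsize $w_1$};
\node[above] at (2,1) {\scriptsize $w_2$};
\node[above] at (1.05,2) {\scriptsize $w_3$};
\begin{scope}[xshift=9cm]
\draw[thick,fill=lightgray] (-2,1)--(0,3)--(2,0)--cycle;
\draw[dotted] (-3,0)--(3,0)--(0,3)--cycle;
\foreach \x/\y in {-3/0,-2/0,-1/0,0/0,1/0,2/0,3/0,-2/1,-1/1,0/1,1/1,2/1,-1/2,0/2,1/2,0/3}
  \fill (\x,\y) circle (1.5pt);
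\node[above left] at (-2,1) {$a$};
\node[above] at (0,3) {$b$};
\node[below] at (2,0) {$c$};
\node[above left] at (-1,2) {$v$};
\node[above] at (-1,1) {\scriptsize $w_1$};
\node[above] at (0,1) {\scriptsize $w_2$};
\node[above] at (0,2) {\scriptsize $w_3$};
\node[below] at (1,1) {\scriptsize $w_4$};
\end{scope}
\end{tikzpicture}
\caption{The polygons $R$ that remain in Case 1.3 (left) and in Case 2 (right).}\label{fig:R}
\end{figure}

\begin{proof}[Proof of Proposition~\ref{prop:three}]
By Lemma~\ref{lem:rules}(a), no interior point of $R$ is congruent to $v$ modulo $2$. So Proposition~\ref{prop:plane} applies to $\frac12(R-v)$. We may therefore assume that $v\in2\Z^2$, and that $R$ lies in $2D_0$, $2D_1$ or $2D_2$, or equals $2D_3$ or $2D_4$.

The inclusion $R\subseteq2D_0$ contradicts $\lw(R)\ge3$. In $2D_3$ and $2D_4$, the points of $2\Z^2$ are the corners of $[0,2]^2$, and the centre of this square is interior. This contradicts Lemma~\ref{lem:rules}(a). Two cases remain; see Figure~\ref{fig:R}.

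\medskip
\emph{Case 1: $R\subseteq2D_1$.}
Describe the points of $2D_1$ by coordinates $x_1,x_2,x_3\ge0$ with sum $4$, and abbreviate $(2,1,1)$ to $211$, and so on. Up to symmetry, $v=400$ or $v=022$.

\smallskip
\emph{Case 1.1: $x_i\ge1$ on $R$ for some $i$.}
Then $R$ lies in a copy of $\conv(o,3e_1,3e_2)$, and it equals this triangle because $\lw(R)\ge3$. Let $w$ be its centroid. By Lemma~\ref{lem:rules}(a), $2w-v\notin R$, so $v$ is a vertex. By Lemma~\ref{lem:rules}(b), $\ell\ge3$.

Let $a,b$ be the other vertices. The interval $\frac13(t_a+t_b+[s,s+\ell])$ lies in $I(w)$, so it has length one and integral endpoints. Hence the two non-vertical facets of the tetrahedron spanned by $S$, $(a,t_a)$ and $(b,t_b)$ have integral centroids. Its two vertical facets are blocked too, since they contain vertical segments of length two above the integral points $\frac13(2v+a)$ and $\frac13(2v+b)$. This is a contradiction.

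\smallskip
For the rest of Case 1, each $x_i$ takes the value $0$, and hence also a value at least $3$, at vertices of $R$. Then
\[
w_1=211,\qquad w_2=121,\qquad w_3=112
\]
are interior points of $R$. To see this for $w_1$, suppose that a nontrivial inequality $\alpha(x_2-1)+\beta(x_3-1)\ge0$ holds on $R$. The vertices with $x_2\ge3$ and $x_3\ge3$ force $\alpha,\beta\ge0$. A vertex with $x_1\ge3$ then forces $\alpha\beta=0$, which puts us in Case 1.1.

\smallskip
\emph{Case 1.2: $v=400$.}
By Lemma~\ref{lem:rules}(a), $022\notin R$. So we may assume that $x_3\ge3$ on the face $R\cap\{x_1=0\}$. A vertex with $x_2\ge3$ must then be $130\equiv v\pmod3$. As $v+w_2+w_3=3w_1$, this contradicts Lemma~\ref{lem:rules}(b).

\smallskip
\emph{Case 1.3: $v=022$.}
By Lemma~\ref{lem:rules}(a), the points $400$, $220$ and $202$ are not in $R$. Put
\[
a=013,\quad b=301,\quad c=310,\quad d=031,\quad e=130,\quad g=040.
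\]
Some vertex has $x_1\ge3$, and by symmetry we may assume that $b$ is a vertex. Since $202\notin R$, neither $103$ nor $004$ is in $R$, so $a$ is a vertex. We use the relations
\begin{gather}
3w_3=v+a+b,\qquad 3w_1=v+b+c,\qquad 3w_2=v+c+d=v+b+g,\label{eq:centroids}\\
9w_2=2a+3b+4g,\qquad 5w_2=2v+b+2e.\label{eq:more}
\end{gather}

The $w_i$ form an affine basis of $\Z^2$. After subtracting an integral affine function of $x$ from $t$, all $I(w_i)$ lie in $[0,1]$. The reflection $t\mapsto1-t$ preserves this condition. By Lemma~\ref{lem:rules}(c), integral points of $P$ above permutations of $310$ have height $0$ or $1$.

The same holds above $g$. Indeed, $t_g\le-1$ would give $t_a=t_b=1$ by \eqref{eq:more}, and then $I(v)\subseteq[0,1]$ by \eqref{eq:centroids}, which is false. The case $t_g\ge2$ is symmetric. So all integral points of $P$ that do not lie above $v$ have height $0$ or $1$. Since $\lw(P)\ge3$, we may assume that
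\begin{equation}\label{eq:options}
\text{$I(v)$ contains an integer $t\ge3$}\qquad\text{or}\qquad[-1,2]\subseteq I(v).
\end{equation}

If $e\in R$, then $e$ is a vertex, and \eqref{eq:more} gives $0\le2t+t_b+2t_e\le5$ for all $t\in I(v)$. This contradicts \eqref{eq:options}, so $e\notin R$. As $x_3$ attains $0$, either $c$ or $g$ is in $R$, and not both. Hence $R=\conv(a,b,c,d)$ or $R=\conv(a,b,g)$. In both cases $v$ lies in the relative interior of an edge. The triangles $\conv(v,p,q)$ on the other edges $[p,q]$ tile $R$, and by \eqref{eq:centroids} each has some $w_i$ as its centroid. Thus
\[
0\le t+t_p+t_q\le3\qquad\text{for all }t\in I(v).
\]

Under the first alternative in \eqref{eq:options}, we get $t=3$, and $t_p=0$ for all vertices $p$ of $R$. So $P$ contains the pyramid with base $R\times\{0\}$ and apex $(v,3)$. Its base is blocked by $(w_1,0)$, its vertical facet by $(v,1)$, and its other facets by their centroids.

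Under the second alternative, $t_p+t_q=1$ for each edge $[p,q]$ as above. The triangles spanned by $(p,t_p)$, $(q,t_q)$ and one of $(v,2)$, $(v,-1)$ have integral centroids, so they lie in blocked facets of $P$. They cover the upper and the lower boundary of $P$. The only other facet of $P$ is the vertical one through $S$, which is blocked by $(v,0)$. Both alternatives thus lead to a contradiction.

\medskip
\emph{Case 2: $R\subseteq2D_2$.}
Use coordinates $(x,y)$ in which this triangle is $\conv\big((-3,0),(3,0),(0,3)\big)$ and $v\equiv(1,0)\pmod2$. If $x\ge-1$ on $R$, then $R\subseteq\conv\big((-1,0),(3,0),(-1,4)\big)$, and we are in Case 1. So $R$ has a vertex with $x\le-2$, and likewise one with $x\ge2$. Since $\lw(R)\ge3$, it also has the vertex $b=(0,3)$ and a vertex with $y=0$. It follows that
\[
w_1=(-1,1),\qquad w_2=(0,1),\qquad w_3=(0,2),\qquad w_4=(1,1)
\]
are interior points of $R$.

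By symmetry, $v$ is $(-3,0)$, $(-1,0)$ or $(-1,2)$. In each case Lemma~\ref{lem:rules}(a) gives $(1,2)\notin R$. This excludes $(2,1)$ and $(3,0)$, so $c=(2,0)$ is a vertex. If $v=(-3,0)$, then $b\equiv v\pmod3$ and $v+w_2+w_3=3w_1$. If $v=(-1,0)$, then $c\equiv v\pmod3$ and $v+w_3+w_4=3w_2$. Both contradict Lemma~\ref{lem:rules}(b). So $v=(-1,2)$. Now Lemma~\ref{lem:rules}(a) gives $(1,0)\notin R$, whence $R=\conv(a,b,c)$ with $a=(-2,1)$. The integral points of $R$ are $a,b,c,v$ and the $w_i$.

As before, arrange that $I(w_1),I(w_2),I(w_3)\subseteq[0,1]$. By Lemma~\ref{lem:rules}(c), $t_a,t_b\in\{0,1\}$. The relations $5w_2=2v+a+2c$ and $5w_3=2v+2b+c$ give
\begin{equation}\label{eq:five}
0\le2t+t_a+2t_c\le5\quad\text{and}\quad0\le2t+2t_b+t_c\le5\qquad\text{for all }t\in I(v).
\end{equation}
Thus $\ell=2$, and both expressions lie in $\{0,1\}$ for $t=s$. Using the reflection $t\mapsto1-t$, we may assume $s\ge0$. The first expression gives $t_c=-s$, and the second then gives $t_b=0$ and $s\in\{0,1\}$.

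If $s=0$, the interval above $w_4=\frac12(w_3+c)$ meets $(0,1)$, so it lies in $[0,1]$. All integral points of $P$ then have height in $[0,2]$, contrary to $\lw(P)\ge3$. So $s=1$ and $t_c=-1$. Since $v=\frac12(a+b)$, we may take $t=t_a/2$ in \eqref{eq:five}, which yields $t_a=1$. Therefore $P$ contains the tetrahedron with vertices
\[
(a,1),\qquad(b,0),\qquad(c,-1),\qquad(v,3).
\]
Its facets are blocked by $(v,1)$, $(w_2,1)$, $(w_3,1)$ and $(w_2,0)$; for the last one, use $5w_2=2a+b+2c$. This final contradiction proves the proposition.
\end{proof}

Only unbounded polyhedra are left.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $P$ be a $\Z^3$-maximal integral lattice-free polyhedron. If $P$ is bounded, then $\lw(P)\ge2$, and Proposition~\ref{prop:two} or~\ref{prop:three} applies.

Otherwise $P$ has a nonzero integral recession direction $u$. The set $P+\R u$ is lattice-free, because adding a large integer multiple of $u$ moves any of its interior points into $\intr(P)$. So $P$ contains all integral points of $P+\R u$, and hence $P=P+\R u$. Thus $P\simeq Q\times\R$ for an integral lattice-free polyhedron $Q\subseteq\R^2$. By (F1), (F2) and $\Z^3$-maximality, $P\simeq[0,1]\times\R^2$ or $P\simeq D_1\times\R$. All facets of these two polyhedra are blocked, so $P$ is $\R^3$-maximal by Lemma~\ref{lem:blocked}.
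\end{proof}

\end{document}
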